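\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\BF}{\mathrm{BF}}

\title{A short derivation of the Bogoliubov-Fröhlich dynamics for a tracer particle in a Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lampart and Pickl showed that a tracer particle in a homogeneous mean-field condensate of $N$ bosons evolves according to the Bogoliubov-Fröhlich Hamiltonian, up to an error of order $N^{-1/4}$ in norm. We give a short, self-contained proof for the same potentials and initial states. It uses no auxiliary dynamics and no property of the $N$-body evolution other than unitarity. It also improves the error to $N^{-1/3}$.
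\end{abstract}

\section{Introduction}

A foreign particle moving through a Bose-Einstein condensate emits and absorbs excitations of the gas. The usual model for this process is the Bogoliubov-Fröhlich Hamiltonian, in which the particle, called the tracer, is coupled linearly to a quantum field~\cite{GD}. Lampart and Pickl~\cite{LP} derived the dynamics of this model from the many-body Schrödinger equation. The purpose of this article is to give a simpler proof of their theorem.

The particles move on the torus $T^d=\R^d/\Z^d$. The tracer has mass $m>0$ and position $x$, and the bosons have positions $y_1,\dots,y_N$. On $\cH_N=L^2(T^d)\otimes L^2(T^d)^{\otimes_s N}$ we consider
\begin{equation}
 H_N=-\frac{1}{2m}\Delta_x-\sum_{j=1}^N\Delta_{y_j}+\frac1N\sum_{j\neq k}V(y_j-y_k)+\frac1{\sqrt N}\sum_{j=1}^N W(x-y_j).
\end{equation}
Our standing assumption is that of~\cite{LP}:
\begin{itemize}
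 \item[(A)] $V,W\in L^2(T^d,\R)$ have integral zero and are infinitesimally $-\Delta$-bounded, and $V$ is even.
\end{itemize}
By the Kato-Rellich theorem, $H_N$ is self-adjoint on the functions in $\cH_N$ of Sobolev class $H^2$. Constants denoted by $C$ depend only on $V$ and $W$.

\subsection{Norm approximations for Bose gases and impurities}

Without a tracer, the approximation of the many-body dynamics by a quadratic one, as suggested by Bogoliubov's theory~\cite{Bog}, goes back to Hepp~\cite{Hepp} and Ginibre and Velo~\cite{GV}. For a fixed number of particles it was proved by Lewin, Nam and Schlein~\cite{LNS}; see~\cite{NN1,NN2,MPP,BBM} for quantitative results. With a tracer, the low-energy spectrum was analyzed by Myśliwy and Seiringer~\cite{MS} in the mean-field regime and by Lampart and Triay~\cite{LT} in the dilute regime. Lampart, Pickl and Spruck~\cite{LPS} recently treated the dynamics in large volume for regular potentials.

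Under assumption (A), the only proof we know of is the one in~\cite{LP}. It introduces an intermediate Hamiltonian on a truncated Fock space and determines its domain. It then propagates the second moment of the number of excitations along the many-body, the intermediate and the effective evolution, and compares these evolutions in two steps. Self-adjointness of the effective Hamiltonian comes from Nelson's commutator theorem.

Here we make a single comparison and apply Grönwall's lemma once, to a bounded operator along the effective evolution. One commutator bound, Lemma~\ref{lem:comm}, yields this Grönwall estimate, the error due to a cutoff, and self-adjointness. No result of the papers above is used.

\subsubsection{Heuristics of the effective Hamiltonian}

For $p\in\Z^d$ let $e_p(y)=e^{2\pi i p\cdot y}$, $\hat f(p)=\langle e_p,f\rangle$, and let $a_p^*$, $a_p$ be the creation and annihilation operators of $e_p$. By (A), $\hat V$ is real and even, and $\hat V(0)=\hat W(0)=0$. All sums over $p$ run over $\Z^d\setminus\{0\}$.

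If nearly all bosons are in the state $e_0$, then $a_0$ and $a_0^*$ behave like $\sqrt N$. The terms of $H_N$ that survive as $N\to\infty$ form the Bogoliubov-Fröhlich Hamiltonian
\begin{equation}\label{eq:HBF}
 H^\BF=H_0+\sum_{r=-2}^2B_r,\qquad H_0=-\frac1{2m}\Delta_x+d\Gamma(-\Delta),
\end{equation}
where $B_1=B_{-1}^*$, $B_2=B_{-2}^*$ and
\begin{equation*}
 B_0=2\sum_p\hat V(p)a_p^*a_p,\quad
 B_{-1}=\sum_p\hat W(p)e_p(x)a_p,\quad
 B_{-2}=\sum_p\hat V(p)a_{-p}a_p.
\end{equation*}
This is the operator of~\cite{LP} written in the basis of plane waves; in particular, $B_{-1}=a(W(x-\cdot))$. The index $r$ is the change in the number of excitations.

\subsubsection{Heuristics of the cutoff}

In Duhamel's formula one may let the difference of the generators act on the effective evolution alone. This is Hepp's strategy~\cite{Hepp}, and it is used in~\cite{NN1,BBM} for states with higher moments of the number of excitations. It does not apply directly to initial states in $D(H_0)$. The neglected terms are of size $n^{3/2}N^{-1/2}$ on states with $n$ excitations, while $H_0$ controls only one power of $n$.

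We therefore multiply the effective solution by a function $\chi$ of $n$ that decreases linearly to zero at $n\approx M$. Relative to $H_0$, the neglected terms are then of size $\sqrt{M/N}$, and the cutoff costs $1/M$. The two errors agree for $M=N^{1/3}$. The argument is short because the commutator $[H^\BF,\chi]$ is controlled by $1-\chi$ itself.

Cutoffs in the number of excitations are a familiar tool, see~\cite{LNSS} for the spectrum and~\cite{RS,NN2,NN3} for the dynamics. Weights like $1-\chi$, which grow linearly and then stay constant, come from Pickl's counting method~\cite{Pickl,BPPS}.

\subsection{The excitation representation}\label{sec:rep}

We separate the condensate from the excitations as in Lewin, Nam, Serfaty and Solovej~\cite{LNSS}. Let $Q=1-|e_0\rangle\langle e_0|$ and
\begin{equation*}
 \cH_+=\bigoplus_{n\geq0}\cH_+^{(n)},\qquad \cH_+^{(n)}=L^2(T^d)\otimes\big(QL^2(T^d)\big)^{\otimes_s n}.
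\end{equation*}
We write $\Phi^{(n)}$ for the components of $\Phi\in\cH_+$ (zero if $n<0$), $\Phi^{\leq N}$ for the sum of those with $n\leq N$, and $\cN_+$ for multiplication by $n$. The operator $H_0$ commutes with $\cN_+$, and $H_0\geq\cN_+$. In $\cH_+^{(n)}$ it is self-adjoint on the subspace $D^{(n)}$ of $H^2$-functions.

Filling up the condensate,
\begin{equation}\label{eq:U}
 U_N^*\xi=\frac{(a_0^*)^{N-n}}{\sqrt{(N-n)!}}\,\xi\qquad\text{for }\xi\in\cH_+^{(n)},\ n\leq N,
\end{equation}
defines a unitary map from $\bigoplus_{n\leq N}\cH_+^{(n)}$ onto $\cH_N$. We extend it by zero to $\cH_+$ and denote its adjoint by $U_N$, so that $U_N^*U_N=1$ and $U_NU_N^*\Phi=\Phi^{\leq N}$. Since $\Delta e_0=0$, the map $U_N^*$ intertwines $H_0$ with the kinetic part of $H_N$. In particular, it maps $D(H_0)$ continuously into $D(H_N)$.

The terms of $H_N$ that are missing from~\eqref{eq:HBF} involve the operators
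\begin{equation*}
 A_{-1}=2\sum_p\hat V(p)\sigma_pa_p,\qquad A_1=A_{-1}^*,\qquad\text{where }\sigma_p=d\Gamma(Qe_pQ),
\end{equation*}
and the potentials restricted to the excitations, given on $D^{(n)}$ by
\begin{equation*}
 V_+=Q^{\otimes n}\sum_{1\leq j\neq k\leq n}V(y_j-y_k),\qquad W_+=Q^{\otimes n}\sum_{j=1}^nW(x-y_j).
\end{equation*}
The next two lemmas are of a standard type (compare~\cite{LNSS,LP}), and we prove them in the form that we need.

\begin{lemma}\label{lem:bounds}
Let $b=1+2\|V\|_{L^2}+\|W\|_{L^2}$. For $\xi\in\cH_+^{(n)}$ and $|r|\leq2$,
\begin{equation}\label{eq:AB}
 \|B_r\xi\|\leq b(n+1)\|\xi\|,\qquad\|A_{\pm1}\xi\|\leq b(n+1)^{3/2}\|\xi\|,
\end{equation}
and for $\xi\in D^{(n)}$,
\begin{equation}\label{eq:VW}
 \|V_+\xi\|\leq Cn^{3/2}\|H_0\xi\|,\qquad\|W_+\xi\|\leq Cn^{1/2}\|H_0\xi\|.
\end{equation}
\end{lemma}

\begin{proof}
The operators $B_0$, $B_{-1}$, $B_{-2}$, $A_{-1}$ have the form $\sum_pf(p)X_pa_p$ with $X_p=a_p^*$, $e_p(x)$, $a_{-p}$, $\sigma_p$. On $\cH_+^{(n-1)}$ these $X_p$ have norm at most $\sqrt n$, $1$, $\sqrt n$, $n$, respectively. By the Cauchy-Schwarz inequality,
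\begin{equation*}
 \sum_p|f(p)|\,\|a_p\xi\|\leq\|f\|_{\ell^2}\sqrt n\,\|\xi\|.
\end{equation*}
Hence the four series converge and satisfy~\eqref{eq:AB}. The operators $B_1$, $B_2$, $A_1$ are adjoints of these bounded maps between sectors. Their bounds follow on replacing $n$ by $n+1$ or, for $B_2$, by $n+2\leq2(n+1)$.

By (A), $\|Vg\|+\|Wg\|\leq C\|\Delta g\|$ for all $g\in H^2(T^d)$ with integral zero. The same holds for all translates and reflections of $V$ and $W$. Applying this in the variable $y_j$, we bound each summand of $V_+\xi$ and $W_+\xi$ by $C\|\Delta_{y_j}\xi\|$. By the symmetry of $\xi$ and Parseval's identity,
\begin{equation*}
 n\|\Delta_{y_j}\xi\|^2=\sum_{k=1}^n\|\Delta_{y_k}\xi\|^2\leq\|H_0\xi\|^2.
\end{equation*}
There are $n(n-1)$ summands in $V_+$ and $n$ in $W_+$, which gives~\eqref{eq:VW}.
\end{proof}

\begin{lemma}\label{lem:trafo}
For $0\leq n\leq N-2$ we have, on $D^{(n)}$,
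\begin{equation}\label{eq:trafo}
 U_NH_NU_N^*=H_0+\sum_{r=-2}^2c_rB_r+\frac{c_{-1}A_{-1}+c_1A_1+W_+}{\sqrt N}+\frac{V_+}N,
\end{equation}
with numbers $c_r=c_r(n,N)$ that satisfy $|c_r-1|\leq(n+2)/N\leq1$.
\end{lemma}

\begin{proof}
Both sides are bounded from $D^{(n)}$ to $\cH_+$. It thus suffices to compare matrix elements between trigonometric polynomials, for which all sums below are finite. For $p\neq0$, multiplication by $\sum_je_p(y_j)$ is the operator
\begin{equation*}
 \rho_p=\sum_{q\in\Z^d}a^*_{q+p}a_q=a_p^*a_0+a_0^*a_{-p}+\sigma_p,
\end{equation*}
and multiplication by $\sum_{j\neq k}e_p(y_j-y_k)$ is the normal ordered product ${:}\rho_p\rho_{-p}{:}$. We multiply out and use $\hat V(-p)=\hat V(p)$. The terms that contain neither $a_0$ nor $a_0^*$ add up to $W_+$ and $V_+$, so
\begin{align*}
 \sum_jW(x-y_j)&=\sum_p\hat W(p)e_p(x)\rho_{-p}=a_0^*B_{-1}+a_0B_1+W_+,\\
 \sum_{j\neq k}V(y_j-y_k)&=\sum_p\hat V(p)\,{:}\rho_p\rho_{-p}{:}\\
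 &=a_0^*a_0^*B_{-2}+a_0^*a_0B_0+a_0a_0B_2+a_0^*A_{-1}+a_0A_1+V_+.
\end{align*}
The vector~\eqref{eq:U} has $N_0=N-n$ bosons in the state $e_0$. On it, $a_0$ and $a_0^*$ change this number by one and produce the factors $\sqrt{N_0}$ and $\sqrt{N_0+1}$, while the other operators act on $\xi$. This gives~\eqref{eq:trafo} with $c_0=N_0/N$ and
\begin{align*}
 c_{-1}&=\sqrt{\frac{N_0+1}N},&c_{-2}&=\frac{\sqrt{(N_0+1)(N_0+2)}}N,\\
 c_1&=\sqrt{\frac{N_0}N},&c_2&=\frac{\sqrt{N_0(N_0-1)}}N.
\end{align*}
Each $c_r$ is the geometric mean of two numbers in $[1-\frac{n+1}N,1+\frac2N]$, so it also lies in this interval.
\end{proof}

\section{Main Result}

We define $H^\BF$ on its maximal domain. That is, we set
\begin{equation}\label{eq:max}
 (H^\BF\Xi)^{(n)}=H_0\Xi^{(n)}+\sum_{r=-2}^2B_r\Xi^{(n-r)}
\end{equation}
for all $\Xi\in\cH_+$ such that $\Xi^{(n)}\in D^{(n)}$ for every $n$ and the sequence~\eqref{eq:max} belongs to $\cH_+$. Since $B_r$ maps different sectors to different sectors, \eqref{eq:AB} gives
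\begin{equation}\label{eq:rel}
 \|B_r\Xi\|\leq b\|(\cN_++1)\Xi\|\leq b\|(H_0+1)\Xi\|\qquad\text{for }\Xi\in D(H_0),
\end{equation}
and so $D(H_0)\subset D(H^\BF)$. By Proposition~\ref{prop:sa}, $H^\BF$ is self-adjoint with core $D(H_0)$. It is therefore the same self-adjoint operator as in~\cite{LP}.

\begin{theorem}\label{thm:quant}
Assume \textup{(A)}. There are $C,v>0$, depending only on $V$ and $W$, such that
\begin{equation*}
 \big\|U_Ne^{-iH_Nt}U_N^*\Phi^{\leq N}-e^{-iH^\BF t}\Phi\big\|\leq Ce^{v|t|}N^{-1/3}\|(H_0+1)\Phi\|
\end{equation*}
whenever $\Phi\in D(H_0)$, $N\geq1$ and $t\in\R$.
\end{theorem}

As $N^{-1/3}\leq N^{-1/4}$, this contains~\cite[Theorem~2.1]{LP}, with the constant $K=C\|(H_0+1)\Phi\|$. We prove it in Section~\ref{sec:proof}. The statement for arbitrary initial states, \cite[Theorem~2.2]{LP}, follows by the same density argument as there.

\begin{theorem}\label{thm:gen}
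Assume \textup{(A)}. If $\Psi_N\in\cH_N$ and $U_N\Psi_N\to\Phi$ in $\cH_+$, then for each $\tau>0$
\begin{equation*}
 \lim_{N\to\infty}\sup_{|t|\leq\tau}\big\|U_Ne^{-iH_Nt}\Psi_N-e^{-iH^\BF t}\Phi\big\|=0.
\end{equation*}
\end{theorem}

\begin{proof}
Let $\widetilde\Phi\in D(H_0)$. Both $U_Ne^{-iH_Nt}U_N^*$ and $e^{-iH^\BF t}$ are contractions, so by Theorem~\ref{thm:quant} the supremum is at most
\begin{equation*}
 \|U_N\Psi_N-\Phi\|+2\|\Phi-\widetilde\Phi\|+Ce^{v\tau}N^{-1/3}\|(H_0+1)\widetilde\Phi\|.
\end{equation*}
Let first $N\to\infty$ and then $\widetilde\Phi\to\Phi$.
\end{proof}

\section{Proof of convergence}\label{sec:proof}

For real $M\geq1$ we define a weight $w$ and a cutoff $\chi$ by
\begin{equation*}
 w_M(n)=\min\Big\{1,\frac{n+1}M\Big\},\qquad w=w_M(\cN_+),\qquad\chi=1-w.
\end{equation*}
The cutoff vanishes unless $n+1<M$, so it maps $D(H^\BF)$ into $D(H_0)$. Consequently, $\chi$ and $w$ leave $D(H^\BF)$ invariant.

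\begin{lemma}\label{lem:comm}
Let $v=24b$. For all $M\geq1$ and $\Xi\in D(H^\BF)$,
\begin{equation*}
 \big\|[H^\BF,\chi]\Xi\big\|=\big\|[H^\BF,w]\Xi\big\|\leq v\|w\Xi\|.
\end{equation*}
\end{lemma}

\begin{proof}
From~\eqref{eq:max} we read off that
\begin{equation*}
 [H^\BF,\chi]\Xi=\sum_{r=\pm1,\pm2}B_r\big(w_M(\cN_++r)-w_M(\cN_+)\big)\Xi.
\end{equation*}
We have $|w_M(n+r)-w_M(n)|\leq2/M$, and this difference vanishes if $n+1\geq3M$. For all other $n$ we have $(n+1)/M\leq3w_M(n)$. Hence
\begin{equation*}
 (n+1)\,|w_M(n+r)-w_M(n)|\leq6w_M(n)\qquad\text{for all }n\geq0.
\end{equation*}
By~\eqref{eq:rel}, each of the four terms has norm at most $6b\|w\Xi\|$.
\end{proof}

This yields the only propagation estimate that we need.

\begin{lemma}\label{lem:prop}
Let $\Phi\in D(H^\BF)$ and $\Phi_t=e^{-iH^\BF t}\Phi$. Then $\|w\Phi_t\|\leq e^{v|t|}\|w\Phi\|$.
\end{lemma}

\begin{proof}
Since $\langle w\Phi_t,H^\BF w\Phi_t\rangle$ is real, Lemma~\ref{lem:comm} gives
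\begin{equation*}
 \Big|\frac d{dt}\|w\Phi_t\|^2\Big|=2\big|\mathrm{Im}\langle w\Phi_t,[H^\BF,w]\Phi_t\rangle\big|\leq2v\|w\Phi_t\|^2.
\end{equation*}
Now apply Grönwall's lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:quant}}

From here on let $M=N^{1/3}$ and $J=U_N^*\chi$. The operator $J$ maps $D(H^\BF)$ into $D(H_N)$, and it nearly intertwines the two Hamiltonians.

\begin{lemma}\label{lem:J}
For all $\Xi\in D(H^\BF)$,
\begin{equation*}
 \big\|(H_NJ-JH^\BF)\Xi\big\|\leq C\big(M^{-1}\|H^\BF\Xi\|+\|w\Xi\|\big).
\end{equation*}
\end{lemma}

\begin{proof}
With $R=U_NH_NU_N^*-H^\BF$, defined on $D(H_0)$, we have
\begin{equation*}
 (H_NJ-JH^\BF)\Xi=U_N^*\big(R\chi\Xi+[H^\BF,\chi]\Xi\big).
\end{equation*}
By Lemma~\ref{lem:comm}, only $R\chi\Xi$ remains to be estimated.

Let $\xi\in D^{(n)}$ with $n+1<M$. Then $n\leq N-2$, so Lemmas~\ref{lem:trafo} and~\ref{lem:bounds} give
\begin{align*}
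 \|R\xi\|&\leq C\Big(\frac MN+\sqrt{\frac MN}\,\Big)(n+1)\|\xi\|+C\Big(\sqrt{\frac MN}+\frac{M^{3/2}}N\Big)\|H_0\xi\|\\
 &\leq CM^{-1}\|(H_0+1)\xi\|.
\end{align*}
The four terms in the first line come from $(c_r-1)B_r$, $A_{\pm1}$, $W_+$ and $V_+$, in this order. The second line uses $N=M^3$ and $H_0\geq\cN_+$. As $R$ changes $n$ by at most two, each component of $R\chi\Xi$ receives contributions from at most five components of $\chi\Xi$. Thus
\begin{equation}\label{eq:R}
 \|R\chi\Xi\|^2\leq5\sum_n\|R(\chi\Xi)^{(n)}\|^2\leq CM^{-2}\|(H_0+1)\chi\Xi\|^2.
\end{equation}
Finally, we write
\begin{equation*}
 (H_0+1)\chi\Xi=\chi H^\BF\Xi+[H^\BF,\chi]\Xi+\Big(1-\sum_rB_r\Big)\chi\Xi.
\end{equation*}
By Lemma~\ref{lem:comm}, \eqref{eq:rel} and the identity $(\cN_++1)\chi=M\chi w$, this vector has norm at most $\|H^\BF\Xi\|+CM\|w\Xi\|$. Inserting this bound into~\eqref{eq:R} proves the lemma.
\end{proof}

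\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Set $\Phi_t=e^{-iH^\BF t}\Phi$ and $\delta=M^{-1}\|(H_0+1)\Phi\|$. By~\eqref{eq:rel}, Lemma~\ref{lem:prop} and $w\leq(\cN_++1)/M$,
\begin{equation}\label{eq:apriori}
 M^{-1}\|H^\BF\Phi_t\|=M^{-1}\|H^\BF\Phi\|\leq C\delta,\qquad\|w\Phi_t\|\leq e^{v|t|}\delta.
\end{equation}
Since $J\Phi_s\in D(H_N)$, we have
\begin{equation*}
 \frac d{ds}\,e^{iH_Ns}J\Phi_s=ie^{iH_Ns}(H_NJ-JH^\BF)\Phi_s.
\end{equation*}
By Lemma~\ref{lem:J} and~\eqref{eq:apriori}, the right side is continuous in $s$ and has norm at most $Ce^{v|s|}\delta$. Integrating from $0$ to $t$, we obtain
\begin{equation}\label{eq:duhamel}
 \|e^{-iH_Nt}J\Phi-J\Phi_t\|\leq Ce^{v|t|}\delta.
\end{equation}
Now $U_N^*\Phi^{\leq N}=J\Phi+U_N^*w\Phi$ and $U_NJ=1-w$, so
\begin{equation*}
 U_Ne^{-iH_Nt}U_N^*\Phi^{\leq N}-\Phi_t=U_N\big(e^{-iH_Nt}J\Phi-J\Phi_t\big)+U_Ne^{-iH_Nt}U_N^*w\Phi-w\Phi_t.
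\end{equation*}
By~\eqref{eq:duhamel} and~\eqref{eq:apriori}, each of the three terms has norm at most $Ce^{v|t|}\delta$.
\end{proof}

\appendix

\section{Self-adjointness of the effective Hamiltonian}

The following fact is known from~\cite{LP}. Falconi~\cite{Falconi} gives a general criterion of this kind, also based on the sector structure of Fock space. We deduce it from Lemma~\ref{lem:comm}, whose proof used only~\eqref{eq:max} and~\eqref{eq:rel}.

\begin{proposition}\label{prop:sa}
The operator $H^\BF$ defined by~\eqref{eq:max} is self-adjoint, and $D(H_0)$ is a core for it.
\end{proposition}

\begin{proof}
The restriction $S$ of $H^\BF$ to $D(H_0)$ is symmetric, because $B_r$ and $B_{-r}$ are adjoint to each other between sectors. For $\Xi\in D(S^*)$ and $\xi\in D^{(n)}$ we have
\begin{equation*}
 \langle H_0\xi,\Xi^{(n)}\rangle=\Big\langle\xi,(S^*\Xi)^{(n)}-\sum_rB_r\Xi^{(n-r)}\Big\rangle.
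\end{equation*}
As $H_0$ is self-adjoint on $D^{(n)}$, this shows that $\Xi^{(n)}\in D^{(n)}$ and that $S^*\Xi$ is given by~\eqref{eq:max}. Thus $S^*\subset H^\BF$.

Next, let $\Xi\in D(H^\BF)$ and $M\to\infty$. Then $w\to0$ strongly, so $\chi\Xi\to\Xi$ and, by Lemma~\ref{lem:comm},
\begin{equation*}
 S\chi\Xi=\chi H^\BF\Xi+[H^\BF,\chi]\Xi\to H^\BF\Xi.
\end{equation*}
Hence $S^*\subset H^\BF\subset\overline S\subset S^*$, and these operators are all equal.
\end{proof}

\end{document}
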